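\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcomm{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Morse index and a priori bounds]{Morse index and a priori bounds for weighted elliptic equations with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35B45; Secondary 35B35, 35J61}
\keywords{Finite Morse index solutions, a priori bounds, supercritical nonlinearity, Joseph--Lundgren exponent, removable singularity}

\begin{abstract}
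We prove that a solution of Morse index $k$ of
\[
-\dv(|x|^\theta\nabla v)=|x|^l f(v)\ \mbox{ in }\Omega\subset\R^N\ (N\ge3),\qquad v=0\ \mbox{ on }\partial\Omega,
\]
satisfies $\|v\|_\infty\le e^{C(1+k)}$, for a general class of superlinear nonlinearities that stay away from critical growth. The bounded smooth domain is arbitrary, $v$ may change sign, and $f$ need not be convex or asymptotic to a power or an exponential. If $N\le 9$ and $N+\theta<10+4(l-\theta)$, then $f$ may grow arbitrarily fast. Otherwise its growth must be below the Joseph--Lundgren powers. For the Laplacian this extends the theorem of Bahri and Lions to general supercritical nonlinearities. The exponential rate is optimal, and neither restriction on the growth can be removed. The proof rests on a decay estimate on stable annuli which holds for every $f$ and whose rates come from the two critical powers of Du and Guo.
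\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with a priori bounds for the problem
\begin{equation}\label{P}
-\dv(|x|^\theta\nabla v)=|x|^l f(v)\ \mbox{ in }\Omega,\qquad v=0\ \mbox{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ $(N\ge3)$ is a bounded $C^3$ domain containing $0$, $f\in C^1(\R)$, and
\[
N':=N+\theta>2,\qquad \tau:=l-\theta>-2 .
\]
We ask for which $f$ a bound on the Morse index of $v$ forces a bound on $v$, and at what rate. Our answer is new already for $\theta=l=0$. Throughout, $F(t)=\int_0^tf$, $B_r(x)$ is an open ball and $B_r=B_r(0)$.

The study of finite Morse index solutions was largely motivated by this question, and by the following result of Bahri and Lions \cite{BL}.

\smallskip
\noindent{\bf Theorem A.} {\it Let $\theta=l=0$ and $1<p<\frac{N+2}{N-2}$, and suppose that $f'(t)|t|^{1-p}$ has a positive limit as $|t|\to\infty$. Then a set of solutions of \eqref{P} is bounded in $L^\infty$ if and only if their Morse indices are bounded.}
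\smallskip

The proof is by blow-up and a Liouville theorem. Farina \cite{Fa} and Dancer \cite{Da} carried this method to supercritical powers below the Joseph--Lundgren exponent, and Dancer and Farina \cite{DaF} carried it to the exponential for $3\le N\le 9$. Weighted powers were treated by Dancer, Du and Guo \cite{DDG} and by Du and Guo \cite{DG}, whose equation also covers Hardy potentials. The latter authors found two critical powers $\tilde p_c(N',\tau)<p_c(N',\tau)$, recalled in \eqref{pc} below, and proved the following.

\smallskip
\noindent{\bf Theorem B.} {\it Let $f(t)=|t|^{p-1}t$, where $\tilde p_c(N',\tau)<p<\min\{p_c(N',\tau),p_c(N,0)\}$ and $p\ne\frac{N'+2+2\tau}{N'-2}$. If a positive solution of the equation in \eqref{P} has finite Morse index in $B_R\setminus\{0\}$, then its singularity at $0$ is removable.}
\smallskip

These arguments need $f$ to be, at least asymptotically, a power or an exponential. For general $f$ there are two main results. Yang \cite{Ya} obtained bounds that are polynomial in the index when $f$ is subcritical. Figalli and Zhang \cite{FZ} obtained bounds for general supercritical $f$ when $3\le N\le9$, the solution is positive and the domain is convex. Their work, which is the closest to ours, builds on the regularity theorem of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} for stable solutions. That theorem has since been extended to variable coefficients by Erneta \cite{Er}. Its interior part has been extended to nonlinearities of arbitrary sign by Peng, Zhang and Zhou \cite{PZZ} for $N\le5$, and by Huang, Zhou and Zou \cite{HZZ} for $N\le9$.

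For general supercritical $f$ and positive index, we know of no published bound for nonconvex domains, for sign-changing solutions, or for $N\ge10$. Nor do we know of a published rate in terms of the index. We treat all of these questions here.

We use the setting of \cite{DG}. Let $H^{1,\theta}(\Omega)$ be the space of functions with $\int_\Omega|x|^\theta(v^2+|\nabla v|^2)<\infty$. A solution of \eqref{P} is a weak solution in $H^{1,\theta}(\Omega)\cap L^\infty(\Omega)$ with zero trace. It is of class $C^2$, and locally of class $W^{3,2}$, in $\overline\Omega\setminus\{0\}$. We put
\[
\|v\|^2=\int_\Omega|x|^\theta|\nabla v|^2,\qquad Q_v(\psi)=\int\big(|x|^\theta|\nabla\psi|^2-|x|^lf'(v)\psi^2\big).
\]
The {\it Morse index} of $v$ in an open set is the largest dimension of a space of bounded $H^{1,\theta}$ functions, compactly supported in that set, on which $Q_v$ is negative definite. If it is zero, $v$ is {\it stable} there.

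For $d,\kappa>0$, the equation $(s+\kappa)(d-s)=d^2/4$ has the roots
\[
s_\pm=s_\pm(d,\kappa)=\tfrac12\Big(d-\kappa\pm\sqrt{\kappa(\kappa+2d)}\Big).
\]
They satisfy $s_-<d/2<s_+$, and $s_-<0$ exactly when $d<4\kappa$. For $d=N'-2$ and $\kappa=2+\tau$, the critical powers of \cite{DG} are
\begin{equation}\label{pc}
\tilde p_c(N',\tau)=1+\frac{\kappa}{s_+},\qquad
p_c(N',\tau)=\begin{cases}1+\kappa/s_-&\mbox{if }N'>10+4\tau,\\ \infty&\mbox{if }N'\le10+4\tau.\end{cases}
\end{equation}
In particular $p_c(N,0)$ is the Joseph--Lundgren exponent. Our main tool shows that the same numbers govern stable solutions for {\it every} nonlinearity. Write
\[
E[t_1,t_2]=\int_{\{e^{t_1}<|x|<e^{t_2}\}}|x|^{2-N}|\nabla v|^2 .
\]

\begin{prop}\label{neck0}
Let $d=N'-2$, $\kappa=2+\tau$, $d/2<\bar s<s_+$ and $s>\max\{s_-,0\}$. Let $f\in C^1(\R)$ be arbitrary, and let $v$ be a stable solution of the equation in \eqref{P} in $\{e^{t_1}<|x|<e^{t_2}\}$, where $t_2-t_1\ge10$. Then for $t_1\le t\le t_2-1$,
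\begin{equation}\label{neck}
E[t,t+1]\le Ce^{-2\bar s(t-t_1)}E[t_1,t_1+10]+Ce^{2s(t_2-t)}E[t_2-10,t_2].
\end{equation}
If $N'<10+4\tau$, this also holds with $s=-\alpha$ for some $\alpha>0$. The constants $C$ and $\alpha$ are independent of $f$, $v$, $t_1$ and $t_2$.
\end{prop}

We now list the hypotheses on $f$. For nonnegative solutions they are only required for $t\ge0$.
\begin{itemize}
\item[$(f_1)$] There are $T_0>0$ and an interval $I=[a_1,a_2]$ or $I=[a_1,\infty)$, with $a_1>0$, containing neither $\frac{2N}{N-2}$ nor $\frac{2(N'+\tau)}{N'-2}$, such that $F(t)>0$ and $tf(t)/F(t)\in I$ for $|t|\ge T_0$.
\item[$(f_2)$] Either
\begin{equation}\label{L}
N\le 9\quad\mbox{and}\quad N'<10+4\tau,
\end{equation}
or $|f(t)|\le C(1+|t|)^q$ for some $1<q<\min\{p_c(N',\tau),p_c(N,0)\}$.
\item[$(f_3)$] There is $\nu>1$ such that $tf'(t)/f(t)\ge\nu$ for $|t|\ge T_0$.
\end{itemize}
Condition $(f_1)$ says that $f$ is not critical, and $(f_3)$ is the superlinearity condition used in \cite{Ya}. Our main result is the following.

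\begin{thm}\label{main}
Assume $(f_1)$ and $(f_2)$, and let $v$ be a solution of \eqref{P} with Morse index $k$. Suppose that either
\begin{itemize}
\item[(a)] $(f_3)$ holds, or
\item[(b)] \eqref{L} holds, $v\ge0$, and $f(t)/t\to\infty$ as $t\to\infty$.
\end{itemize}
Then
\[
\|v\|_{L^\infty(\Omega)}\le e^{C(1+k)},
\]
where $C$ depends only on $\Omega$, $\theta$, $l$ and $f$.
\end{thm}

For instance, let $\theta=l=0$ and $3\le N\le9$. Then the single inequality $tf(t)\ge(\frac{2N}{N-2}+\ep)F(t)>0$ for large $t$ gives the bound for all positive solutions in all bounded $C^3$ domains. If the energy is allowed on the right hand side, no superlinearity is needed.

\begin{thm}\label{energy}
Assume $(f_1)$ and $(f_2)$. There are $C>0$ and $\gamma\ge1$, with $\gamma=1$ under \eqref{L}, such that every solution of \eqref{P} with Morse index $k$ satisfies
\[
\|v\|_{L^\infty(\Omega)}\le e^{C(1+k)}(1+\|v\|)^{\gamma}.
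\]
\end{thm}

\begin{rem}\label{sharp}
The constants stay bounded when $f$ ranges over a compact subset of $C^1_{loc}(\R)$ on which the hypotheses hold uniformly. In Section 5 we check that, for $\theta=l=0$, this uniform bound fails for critical growth, for powers $p\ge p_c(N,0)$, and for the exponential when $N\ge10$. We also show that the rate $e^{Ck}$ is attained by a fixed supercritical $f$. For subcritical $f$ the polynomial rate of \cite{Ya} is better than ours. We do not claim that $(f_3)$ is the weakest possible form of superlinearity.
\end{rem}

In low dimensions, Proposition \ref{neck0} also yields a counterpart of Theorem B with no hypothesis on $f$ or on the sign of $v$.

\begin{thm}\label{sing}
Assume \eqref{L} and let $f\in C^1(\R)$. Let $v\in C^2(B_R\setminus\{0\})$ solve the equation in \eqref{P} and have finite Morse index in $B_R\setminus\{0\}$. If
\[
\int_{B_{2r}\setminus B_r}|x|^{2-N}|\nabla v|^2=O(r^{-2s_0})\ \mbox{ as }r\to0,\quad\mbox{for some }s_0<\frac{2+\tau}{\tilde p_c(N',\tau)-1},
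\]
then $v$ extends to a continuous solution in $B_R$. The bound on $s_0$ is optimal.
\end{thm}

The idea behind Theorem \ref{energy} is to follow a scale invariant $H^1$ norm of $v$ on balls shrinking to a given point. The scales split into at most $k+1$ stable annuli, separated by gaps of bounded logarithmic length. Each gap costs a constant factor. On a stable annulus, the influence of the inner ball decays at the rate $\bar s>d/2$ in \eqref{neck}. This is faster than the scaling of the energy, so a Pohozaev identity absorbs it. No information about the solution inside that ball is required, and hence no limit equation.

Several ingredients are borrowed. The test function $x\cdot\nabla v$ with power weights comes from \cite{CC,CFRS}, the test function $|\nabla v|$ from Sternberg and Zumbrun \cite{SZ}, and the function $\frac12|\nabla v|^2+F(v)$ from Modica \cite{Mo}. Local Pohozaev identities are combined with stability in \cite{Ya,FZ}. For general $f$, the exponents $s_\pm$ appear in the radial results of \cite{Vi,MV} and in the decay estimates of \cite{DF}. The interior results for stable solutions quoted above are stated on balls, whereas we need annuli, so we prove everything we use about stable solutions.

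Section 2 contains the basic identities, and Section 3 the proof of Proposition \ref{neck0}. Theorems \ref{main} and \ref{energy} are proved in Section 4. Section 5 is devoted to Theorem \ref{sing} and Remark \ref{sharp}.

\section{Proofs of the basic results}

\subsection{A local model}
To treat the origin, other interior points and boundary points together, let $\cC$ be $\R^N$ or $\{x_N>0\}$. Put $\Sigma=\cC\cap S^{N-1}$ and $U(t_1,t_2)=\{x\in\cC: e^{t_1}<|x|<e^{t_2}\}$. We consider
\begin{equation}\label{model}
-\dv(A\nabla u)=bf(u)\ \mbox{ in }U(t_1,t_2),\qquad u=0\ \mbox{ on }\partial\cC .
\end{equation}
Here $A=|x|^{d+2-N}\tilde A(x)$ is a symmetric matrix, $b=|x|^{d+\kappa-N}\tilde b(x)$, $d,\kappa>0$, and
\begin{equation}\label{mu}
\sum_{j=0}^2|x|^j\big(|D^j(\tilde A-\mathrm{Id})|+|D^j(\tilde b-1)|\big)\le\mu
\end{equation}
with $\mu$ small. Solutions are $C^2$ and locally $W^{3,2}$ up to $\partial\cC$. The dilation $u\mapsto u(e^y\cdot)$ preserves this class and replaces $f$ by $e^{\kappa y}f$.

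Let $\ell(x)=\min\{|x|,\dist(x,\partial\Omega)\}$. Given $\mu$, choose $R_0,c_0>0$ small. Each of the following {\it charts} turns a solution of \eqref{P} into a solution of \eqref{model} in $U(-\infty,0)$, with $f$ replaced by $\lambda f$ for some $0<\lambda\le C$.
\begin{itemize}
\item[(O)] $u(x)=v(R_0x)$. Here $\cC=\R^N$, $d=N'-2$, $\kappa=2+\tau$ and $\lambda=R_0^{2+\tau}$.
\item[(I)] $u(x)=v(x_0+r_0x)$, where $x_0\in\Omega\setminus\{0\}$ and $r_0=c_0\ell(x_0)$. Here $\cC=\R^N$, $d=N-2$, $\kappa=2$ and $\lambda=r_0^2|x_0|^\tau$.
\item[(B)] $u(x)=v(\Phi(R_0x))$, where $\Phi$ is a $C^3$ parametrization of $\Omega$ near $x^*\in\partial\Omega$ by a half-ball, with $\Phi(0)=x^*$ and $D\Phi(0)$ orthogonal. Here $\cC$ is the half-space, $d=N-2$, $\kappa=2$ and $\lambda=R_0^2|x^*|^\tau$.
\end{itemize}
The Morse index of $u$ is at most that of $v$. With $x=e^t\omega$, $\omega\in\Sigma$, we set
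\[
z=x\cdot\nabla u=u_t,\quad \rho(t)=\int_\Sigma u_t^2,\quad \sigma(t)=\int_\Sigma|\nabla_\omega u|^2,\quad E[t_1,t_2]=\int_{t_1}^{t_2}(\rho+\sigma)\,dt .
\]

\subsection{Two test functions}
Let $\cL=b^{-1}\dv(A\nabla\,\cdot)$ and $J=\cL+f'(u)$. Let
\[
Q(\xi,\xi')=\int\big(A\nabla\xi\cdot\nabla\xi'-bf'(u)\xi\xi'\big),\qquad Q(\xi)=Q(\xi,\xi).
\]
If $\zeta$ is a Lipschitz cut-off function, $\psi\in H^2$, and one of them vanishes on $\partial\cC$, then
\begin{equation}\label{gs}
Q(\psi\zeta)=\int\psi^2A\nabla\zeta\cdot\nabla\zeta-\int b\,\zeta^2\psi J\psi .
\end{equation}
Subscripts on $u$ denote derivatives, and repeated indices are summed. Since
\[
2u_iu_{jm}=\partial_j(u_iu_m)+\partial_m(u_iu_j)-\partial_i(u_ju_m),
\]
every Lipschitz tensor $T$ with compact support satisfies
\begin{equation}\label{ibp}
\Big|\int T^{ijm}u_iu_{jm}\Big|\le C\int|\nabla T||\nabla u|^2 .
\end{equation}
The support may meet $\partial\cC$ provided that $T^{NNN}=0$ there, because the boundary term is a multiple of $T^{NNN}u_N^2$.

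For a vector field $X$, differentiating the equation gives $J(Xu)=[\cL,X]u$. When $\mu=0$ we have $[\cL,x\cdot\nabla]=\kappa\cL$. In general, by \eqref{mu},
\begin{equation}\label{Jz}
\begin{gathered}
bJz=\kappa\dv(A\nabla u)+S^{ij}u_{ij}+S^iu_i,\\
|S^{ij}|+|x||\nabla S^{ij}|+|x||S^i|\le C\mu|x|^{d+2-N}.
\end{gathered}
\end{equation}

\begin{lem}\label{radial}
Let $\chi$ be Lipschitz with compact support in $(t_1,t_2)$, and let $\eta=|x|^{-d/2}\chi(\log|x|)$. Then
\[
Q(z\eta)=\int\big[(\chi'-s_-\chi)(\chi'-s_+\chi)\rho-\kappa\chi\chi'\sigma\big]dt+O(\mu)\int(\rho+\sigma)(\chi^2+\chi'^2)\,dt .
\]
\end{lem}

\begin{proof}
Use \eqref{gs} with $\psi=z$, which vanishes on $\partial\cC$. If $\mu=0$, the first term is $\int\rho(\chi'-\frac d2\chi)^2dt$, and the second is
\[
-\kappa\iint u_t(u_{tt}+du_t+\Delta_\omega u)\chi^2\,d\omega\,dt=\kappa\int\big[(\rho-\sigma)\chi\chi'-d\rho\chi^2\big]dt .
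\]
Since $s_-+s_+=d-\kappa$ and $s_-s_+=\frac{d^2}4-\kappa d$, the formula follows. If $\mu>0$, the additional terms containing $D^2u$ are covered by \eqref{ibp}, as their tensors contain the factor $x_i$ from $z=x_iu_i$. The other additional terms are bounded directly by \eqref{mu} and \eqref{Jz}.
\end{proof}

The next lemma is an interior statement. Its constants depend only on $N$, the $C^2$ norms of $A$ and $b$, and positive lower bounds for $A$ and $b$. Put
\[
g=A/b,\qquad w=(g\nabla u\cdot\nabla u)^{1/2},
\]
and let $\Psi$ denote any one of the functions $w,u_1,\dots,u_N$.

\begin{lem}\label{SZ}
Let $u$ be a stable solution of $-\dv(A\nabla u)=bf(u)$ in an open set. There are a function $\cA\ge0$ and a vector field $W$, with $|W|\le C\cA$, such that for all compactly supported Lipschitz functions $\zeta$,
\begin{equation}\label{sz1}
Q(\Psi\zeta)+\int\cA^2\zeta^2\le C\int w^2(\zeta^2+|\nabla\zeta|^2),
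\end{equation}
and almost everywhere
\begin{gather}
|2\Psi u_{ij}-\partial_j(\Psi u_i)|\le Cw\cA,\label{sz2}\\
\nabla\big(\tfrac12w^2+F(u)\big)=wW,\qquad \dv(wA\nabla u)=W\cdot A\nabla u-2bf(u)w.\label{sz3}
\end{gather}
\end{lem}

\begin{proof}
Where $w>0$ define
\[
\cA=w+w^{-1}\sum_{i,j}|u_i\nabla u_j-u_j\nabla u_i|,\qquad W=\nabla w+w^{-1}f(u)\nabla u,
\]
and let both vanish elsewhere. By \eqref{gs} and \eqref{ibp}, $Q(\zeta Xu)$ is bounded by the right side of \eqref{sz1} for every vector field $X$ bounded in $C^2$. This applies to $u_i$ and to the components $\psi_i$ of $g^{1/2}\nabla u$. As $w^2=\sum\psi_i^2$, Lagrange's identity gives
\[
\sum_iQ(\psi_i\zeta)-Q(w\zeta)\ge c\int_{\{w>0\}}\zeta^2w^{-2}\sum_{i,j}|\psi_i\nabla\psi_j-\psi_j\nabla\psi_i|^2 .
\]
Each $u_i\nabla u_j-u_j\nabla u_i$ is a bounded linear combination of the vectors on the right, up to an error $O(w^2)$. Since $Q(w\zeta)\ge0$, we obtain \eqref{sz1}.

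For $\Psi=u_m$, \eqref{sz2} is immediate. Where $w>0$ we have
\begin{align*}
wu_{ij}-u_i\partial_jw&=w^{-1}g^{mn}u_n(u_mu_{ij}-u_iu_{mj})+O(w^2),\\
wW_m&=g^{ij}(u_iu_{mj}-u_mu_{ij})+O(w^2),
\end{align*}
the latter because $f(u)=-g^{ij}u_{ij}+O(w)$. These prove \eqref{sz2} for $\Psi=w$, and $|W|\le C\cA$. Finally, \eqref{sz3} follows from the definition of $W$, the equation, and $A\nabla u\cdot\nabla u=bw^2$.
\end{proof}

\subsection{A Pohozaev inequality}
In a chart, define for $t\le0$
\begin{gather*}
G(t)=e^{-dt}\int_{U(-\infty,t)}|x|^{d+2-N}|\nabla u|^2,\qquad h(t)=\|u(e^t\cdot)\|_{L^2(\Sigma)},\\
M(t)=G(t)+h(t)^2+\lambda e^{\kappa t}.
\end{gather*}
Since $|h'|\le\sqrt\rho$, for each $L>0$ we have
\begin{equation}\label{trivial}
E[t-L,t]\le C_LG(t),\qquad M(t')\le C_LM(t)\quad\mbox{for }t-L\le t'\le t.
\end{equation}

\begin{lem}\label{poho}
Assume $(f_1)$. If $\mu$ is small, then in every chart and for $t\le-2$,
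\[
G(t)\le C\big(E[t-1,t+2]+h(t+2)^2+\lambda e^{\kappa t}\big).
\]
\end{lem}

\begin{proof}
The number $a^*=2(d+\kappa)/d$ is one of the two excluded in $(f_1)$. Hence, for one fixed choice of sign,
\begin{equation}\label{H}
|F(u)|+|uf(u)|\le C\min\big\{uf(u),\ \pm(uf(u)-a^*F(u))\big\}+C .
\end{equation}
Dilate so that $t=0$, and write $\lambda$ for $\lambda e^{\kappa t}$. Put $Y=E[-1,2]+h(2)^2+\lambda$, so that $\int_{U(-1,2)}(u^2+|\nabla u|^2)\le CY$. Multiply the equation by $u$ times a radial cut-off function supported in $\{e^{-1}<|x|<e^2\}$. Using \eqref{H}, we find
\[
\lambda\int_{U(0,1)}\big(|F(u)|+|uf(u)|\big)\le CY .
\]
Next multiply it by $u\phi$ and by $z\phi$, where $\phi\in C_c^\infty(B_e)$ equals $1$ on $B_1$. There are no terms on $\partial\cC$, since $u=z=x_N=0$ there. A further cut-off near $0$ produces errors that tend to zero, since $u$ is bounded, $G(0)<\infty$ and $d>0$. With all integrals taken over $U(-\infty,0)$ and $D=\int A\nabla u\cdot\nabla u$, we get
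\begin{align*}
D&=\lambda\int b\,uf(u)+O(Y),\\
D&=a^*\lambda\int bF(u)+O(Y)+O(\mu)\Big(D+\lambda\int b|F(u)|\Big).
\end{align*}
Subtracting and using \eqref{H}, we obtain
\[
D+\lambda\int b|F(u)|\le CY+C\mu\Big(D+\lambda\int b|F(u)|\Big).
\]
For small $\mu$ this gives $G(0)\le CY$.
\end{proof}

\section{Proof of Proposition \ref{neck0}}

In this section $f\in C^1(\R)$ is arbitrary, and no constant depends on it. We prove the following more general statement.

\begin{prop}\label{neck1}
Let $d/2<\bar s<s_+$ and $s>\max\{s_-,0\}$. If $\mu$ is small, every stable solution of \eqref{model} with $t_2-t_1\ge10$ satisfies \eqref{neck}. If $d<4\kappa$, this also holds with $s=-\alpha$ for some $\alpha=\alpha(N,d,\kappa,\bar s)\in(0,\kappa/2)$.
\end{prop}

The first assertion follows quickly from Lemma \ref{radial}. For the second we must control $\sigma$ by $\rho$, which takes two lemmas. For a ball $B$, define
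\[
\delta(B)=\sup\Big|\int bf(u)\Psi\zeta\Big|,\qquad \mathcal N(B)=\sup\Big|\int A\nabla u\cdot\nabla\varphi\Big|^2 .
\]
The first supremum is over $\Psi\in\{w,u_1,\dots,u_N\}$ and Lipschitz $\zeta$ with compact support in $B$ and $|\nabla\zeta|\le1$. The second is over $\varphi\in H_0^1(B)$ with $\|\nabla\varphi\|_{L^2}\le1$. Both quantities scale like $\int_Bw^2$.

\begin{lem}\label{harm}
Let $B$ have radius at most $1$, and let $u$ be as in Lemma \ref{SZ} in the concentric ball $2B$. For every $\ep>0$,
\[
\mathcal N(B)\le\ep\int_{2B}w^2+C_\ep\,\delta(2B),
\]
where $C_\ep$ depends only on $\ep$, $N$ and the bounds for $A$ and $b$.
\end{lem}

\begin{proof}
By scaling we may take $B=B_1$. If the lemma fails, there are stable solutions $u_n$, with data $A_n,b_n,f_n$, such that
\[
\int_{B_2}u_n=0,\qquad\int_{B_2}w_n^2=1,\qquad \delta_n:=\delta_n(B_2)\to0,\qquad \mathcal N_n(B_1)\ge\ep .
\]
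In this proof the subscript $n$ labels the sequence, and we pass freely to subsequences. Thus $A_n\to A$ and $b_n\to b$ in $C^1$, and $u_n\rightharpoonup u$ in $H^1(B_2)$. By \eqref{sz1}, $W_n\rightharpoonup W$ in $L^2_{loc}(B_2)$. We show that $\nabla u_n\to\nabla u$ in $L^2_{loc}$ and $\dv(A\nabla u)=0$. This gives $\mathcal N_n(B_1)\to0$, a contradiction.

{\it Step 1.} There are constants $c_n$ such that $F_n(u_n)-c_n\to0$ locally in measure and in distributions.

The definition of $\delta_n$ gives $|\int F_n(u_n)\partial_i\zeta|\le C\delta_n\|\nabla\zeta\|_\infty$ for $\zeta\in C_c^1(B_2)$. By the Hahn--Banach theorem, $\partial_iF_n(u_n)=\partial_j\Gamma_n^{ij}$ for measures $\Gamma_n^{ij}$ on $B_2$ of mass at most $C\delta_n$. Denote by a tilde mollification at a scale below $1/n$, chosen so small that $|\tilde F_n-F_n(u_n)|\le1/n$ in $B_{2-1/n}$. Let $R_n=\partial_{ij}\Delta^{-1}\tilde\Gamma_n^{ij}$. Then $R_n\to0$ in distributions. Also $R_n\to0$ in measure, by the weak $(1,1)$ inequality for singular integrals. The function $\tilde F_n-R_n$ is harmonic in $B_{2-1/n}$. Its gradient tends to $0$ in distributions, hence locally uniformly. We take $c_n=(\tilde F_n-R_n)(0)$.

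{\it Step 2.} The functions $w_n$ converge in $L^2_{loc}$.

Let $P_n=\frac12w_n^2+F_n(u_n)-c_n$. By Step 1, $P_n$ is bounded in distributions, and $\nabla P_n=w_nW_n$ is bounded in $L^1_{loc}$. Hence $P_n\to P$ in $L^1_{loc}$. By Step 1 again, the nonnegative functions $\frac12w_n^2$ converge to $P$ locally in measure and in distributions. By Scheff\'e's lemma they converge in $L^1_{loc}$. Thus $w_n\to w:=\sqrt{2P}$ in $L^2_{loc}$. It follows that $\nabla P=wW$ and $|\nabla u|\le Cw$.

{\it Step 3.} $\nabla u_n\to\nabla u$ in $L^2_{loc}$.

We use a truncation argument in the spirit of \cite{BM}. The field $V(\xi)=(g\xi\cdot\xi)^{1/2}A\xi$ satisfies $(V(\xi)-V(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^3$. Suppose that the functions $\zeta_n$ are uniformly Lipschitz, are supported in a fixed compact subset of $B_2$, and tend to $0$ uniformly. Then \eqref{sz3} and $\delta_n\to0$ give $\int V(\nabla u_n)\cdot\nabla\zeta_n\to0$. Since $\nabla\zeta_n\to0$ weakly-$*$,
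\begin{equation}\label{mono}
\int\big(V(\nabla u_n)-V(\nabla u)\big)\cdot\nabla\zeta_n\to0 .
\end{equation}
Put $y_n=u_n-u$, so that $|\nabla y_n|\le C_1(w_n+w)$. Let $\varrho$ be the weak-$*$ limit of $\min\{1,|\nabla y_n|^3\}$. Fix a ball $B'\Subset B_2$ and an integer $L\ge1$, and put $\Theta=\int_{B'\cap\{w>L\}}w^2$. By the Lipschitz truncation lemma \cite[Proposition A.1]{FJM}, $y_n$ coincides in $B'$ with a $CL$-Lipschitz function outside a set $Z_n$ with
\[
|Z_n|\le CL^{-2}\int_{B'\cap\{|\nabla y_n|>4C_1L\}}|\nabla y_n|^2 .
\]
Here $C$ is independent of $B'$ and $L$. On the last domain of integration, either $w>L$ or $|w_n-w|>2L$. So Step 2 gives
\begin{equation}\label{bad}
\limsup_n\Big(L^2|Z_n|+\int_{Z_n}(w_n^2+w^2)\Big)\le C\Theta .
\end{equation}
Choose $\ep_n\to0$ with $|\{|y_n|\ge\ep_n\}|\to0$, and add these sets to $Z_n$. Then \eqref{bad} still holds. Cutting the Lipschitz function at the levels $\pm\ep_n$ gives a $CL$-Lipschitz function $\tilde y_n$ with $|\tilde y_n|\le\ep_n$ and $\nabla\tilde y_n=\nabla y_n$ a.e.\ in $B'\setminus Z_n$.

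Apply \eqref{mono} to $\zeta_n=\phi\tilde y_n$, where $\phi\in C_c^\infty(B')$, $0\le\phi\le1$ and $\phi=1$ on $\frac12B'$. Using the monotonicity of $V$ outside $Z_n$ and \eqref{bad} on $Z_n$, we get $\int_{\frac12B'}\varrho\le CL\Theta$. By Lebesgue's differentiation theorem, $\varrho=0$ a.e.\ in $\{w\le L\}$. As $L$ is arbitrary, $\nabla y_n\to0$ in measure. Step 2 upgrades this to convergence in $L^2_{loc}$.

{\it Step 4.} $\dv(A\nabla u)=0$.

Write $V=wA\nabla u$. Passing to the limit in \eqref{sz3} gives $\dv V=W\cdot A\nabla u\in L^1_{loc}$. For $a>0$ let $\beta(P)=(2P+a^2)^{-1/2}$. Since $|V|\le CP$, the mollifications satisfy $|\tilde V|\le C\tilde P$, so $\beta'(\tilde P)\tilde V$ is uniformly bounded. As $P\in W^{1,1}_{loc}$, we may pass to the limit in the product rule for $\beta(\tilde P)\tilde V$. This gives
\[
\dv(\beta(P)V)=\beta(P)\dv V+\beta'(P)V\cdot\nabla P=\frac{a^2\,W\cdot A\nabla u}{(w^2+a^2)^{3/2}} .
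\]
The right side is bounded by $C|W|$ and tends to $0$ a.e.\ as $a\to0$, while $\beta(P)V\to A\nabla u$ in $L^2_{loc}$. This proves Step 4 and the lemma.
\end{proof}

\begin{lem}\label{control}
If $\mu$ is small, $t\le t'$, and $u$ is a stable solution of \eqref{model} in $U(t-4,t'+8)$, then
\[
E[t,t']\le C\Big(\int_t^{t'}\rho+E[t-4,t]+E[t',t'+8]\Big).
\]
\end{lem}

\begin{proof}
Write $U_j=U(-j,j)$. Fix $\chi_0\in C_c^\infty(-4,4)$ with $\chi_0(t)=e^{dt/2}$ on $[-3,3]$. The corresponding function $\eta_0$ in Lemma \ref{radial} equals $1$ on $U_3$.

{\it Step 1.} If $u$ is stable in $U_4$ and $Y=\int_{U_3}w^2$, then for every $\ep>0$,
\begin{equation}\label{unit}
\int_{U_1}w^2\le(\ep+C_\ep\mu)Y+C_\ep\Big(\int_{U_3}z^2+Q(z\eta_0)\Big).
\end{equation}

Cover $U_2$ by balls $B^i$ of radii $r_i\le1$ with $2B^i\subset U_3$. If $\cC=\R^N$, use finitely many balls of a fixed radius. Otherwise use a Whitney covering, with $r_i$ comparable to $x_N$ on $B^i$. The covering splits into a bounded number of families, in each of which the balls $2B^i$ are disjoint. Take a subordinate partition of unity with $|\nabla\phi_i|\le C/r_i$.

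Consider a finite sum $\xi=\sum\Psi_i\zeta_i$ over one family, where $(\Psi_i,\zeta_i)$ is admissible for $\delta(2B^i)$. By \eqref{sz1}, $Q(\xi)\le CY$. By \eqref{Jz},
\[
\kappa\int bf(u)\xi=Q(z\eta_0,\xi)+\int\xi\,(S^{jm}u_{jm}+S^ju_j).
\]
The last integral is $O(\mu Y)$, by \eqref{sz2}, an integration by parts and \eqref{sz1}. Since $Q$ is nonnegative on $H_0^1(U_4)$, it obeys the Cauchy--Schwarz inequality. The signs of the $\zeta_i$ are at our disposal, so
\[
\sum_i\delta(2B^i)\le C\big(YQ(z\eta_0)\big)^{1/2}+C\mu Y .
\]
Lemma \ref{harm} and Young's inequality now give, for every $\ep>0$,
\begin{equation}\label{sumN}
\sum_i\mathcal N(B^i)\le(\ep+C_\ep\mu)Y+C_\ep Q(z\eta_0).
\end{equation}
For $\varphi\in C_c^\infty(U_2)$, the Hardy and Poincar\'e inequalities give $\sum\|\nabla(\phi_i\varphi)\|_{L^2}^2\le C\|\nabla\varphi\|_{L^2}^2$. Hence
\[
\Big|\int A\nabla u\cdot\nabla\varphi\Big|\le C\Big(\sum_i\mathcal N(B^i)\Big)^{1/2}\|\nabla\varphi\|_{L^2}\qquad\forall\varphi\in H^1_0(U_2).
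\]
Take $\varphi=(u-\bar u)\phi$, where $\phi\ge0$ is a radial cut-off function equal to $1$ on $U_1$. Here $\bar u$ is the mean of $u$ over $U_2$ if $\cC=\R^N$, and $\bar u=0$ otherwise. In both cases $\|u-\bar u\|_{L^2(U_2)}^2\le CY$. Moreover $|A\nabla u\cdot\nabla\phi|\le C(|z|+\mu w)$. Therefore
\[
\int_{U_1}w^2\le CY^{1/2}\Big(\sum_i\mathcal N(B^i)+\int_{U_3}z^2\Big)^{1/2}+C\mu Y,
\]
and \eqref{unit} follows from \eqref{sumN} and Young's inequality.

{\it Step 2.} Integration over the scales.

Put $\Xi(y)=\frac\kappa2\int\sigma(y+\cdot)\chi_0^2\ge0$. Apply \eqref{unit} and Lemma \ref{radial} to $u(e^y\cdot)$. The term $-\kappa\int\chi_0\chi_0'\,\sigma(y+\cdot)$ in that lemma equals $\Xi'(y)$. So for $t\le y\le t'+4$,
\[
E[y-1,y+1]\le(\ep+C_\ep\mu)E[y-4,y+4]+C_\ep\int_{y-4}^{y+4}\rho+C_\ep'\,\Xi'(y),
\]
with positive constants independent of $y$. Integrating in $y$ and using $\Xi(t'+4)\le CE[t',t'+8]$, we get
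\[
E[t,t']\le8(\ep+C_\ep\mu)E[t-4,t'+8]+C_\ep\int_{t-4}^{t'+8}\rho+C_\ep E[t',t'+8].
\]
We choose first $\ep$ and then $\mu$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{neck1}]
We may assume $t_1+9<t<t_2-10$, since otherwise \eqref{neck} is trivial. Put $K=e^{-2\bar s(t-t_1)}E[t_1,t_1+1]$. Wherever $\chi'=a\chi$, the main integrand in Lemma \ref{radial} is
\begin{equation}\label{coef}
\big[(a-s_-)(a-s_+)\rho-\kappa a\sigma\big]\chi^2 .
\end{equation}
For $\max\{s_-,0\}<a<s_+$ this is at most $-c(\rho+\sigma)\chi^2$, which dominates the error term when $\mu$ is small.

For the first assertion we may assume $s<d/2$, as the estimate weakens when $s$ increases. Take $\chi(y)=\min\{e^{\bar s(y-t)},e^{s(y-t)}\}$, cut off in $(t_1,t_1+1)$ and $(t_2-1,t_2)$. Then $Q(z\eta)\ge0$ gives
\[
\int_{t_1+1}^{t_2-1}(\rho+\sigma)\chi^2\le CK+Ce^{2s(t_2-t)}E[t_2-1,t_2],
\]
which implies \eqref{neck}.

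Now let $d<4\kappa$. For $a=0$, \eqref{coef} equals $s_-s_+\rho\chi^2$, and $s_-s_+<0$. Given $t\le t'\le t_2-8$, take $\chi(y)=\min\{e^{\bar s(y-t)},1\}$, cut off in $(t_1,t_1+1)$ and $(t',t'+1)$. We obtain
\[
E[t-4,t]+\int_t^{t'}\rho\le C\big(K+E[t',t'+1]+\mu E[t,t']\big).
\]
For small $\mu$, Lemma \ref{control} then gives $E[t,t']\le C_1(K+E[t',t'+8])$. So the nondecreasing function $Z(t')=E[t,t']-C_1K$ satisfies
\[
Z(t')\le\frac{C_1}{1+C_1}Z(t'+8),\qquad Z(t_2-8)\le C_1E[t_2-8,t_2].
\]
Iterate from $t'=t+1$ up to the last point not exceeding $t_2-8$. This gives $Z(t+1)\le Ce^{-2\alpha(t_2-t)}E[t_2-8,t_2]$ for some $\alpha>0$, which we may take less than $\kappa/2$. This is \eqref{neck} with $s=-\alpha$.
\end{proof}

\section{A priori bounds}

\subsection{Growth across the scales}
The next estimate is the core of the paper.

\begin{prop}\label{chain}
Assume $(f_1)$, and let $s$ satisfy one of the following:
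\begin{itemize}
\item[(i)] $s>\max\{s_-,0\}$;
\item[(ii)] $d<4\kappa$ and $s=0$;
\item[(iii)] $d<4\kappa$, $\cC$ is the half-space, and $s=-\alpha$.
\end{itemize}
Here $\alpha$ is given by Proposition \ref{neck1} with $\bar s=\frac12(\frac d2+s_+)$. If $\mu$ is small and $v$ has Morse index at most $k$, then in the corresponding charts
\[
M(t)\le C^{k+1}e^{-2st}M(0)\qquad\forall t\le0 .
\]
\end{prop}

\begin{proof}
{\it Step 1.} If $t_1\le t_2\le0$ and $u$ is stable in $U(t_1,t_2)$, then
\begin{equation}\label{stretch}
M(t_1)\le Ce^{2s(t_2-t_1)}M(t_2).
\end{equation}

Let $L\ge10$ be a constant to be chosen. By \eqref{trivial} we may assume $t_2-t_1\ge L+2$. Put $\Gamma=G(t_1+10)$. Then $E[t_1,t_1+10]\le C\Gamma$ and $E[t_2-10,t_2]\le CM(t_2)$. We claim that for $t_1+1\le t\le t_2$,
\begin{equation}\label{Eh}
E[t-1,t]+h(t)^2\le Ce^{-2\bar s(t-t_1)}\Gamma+Ce^{2s(t_2-t)}M(t_2).
\end{equation}
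For $E$ this is Proposition \ref{neck1}. For $h$ in cases (i) and (ii), use $h(t)\le h(t_2)+\int_t^{t_2}\sqrt\rho$ and sum the square roots of \eqref{neck} over unit intervals. The series are geometric, since in case (ii) we have \eqref{neck} with the exponent $-\alpha$. In case (iii), $u$ vanishes on $\partial\cC$, so $h(t)^2\le CE[t-1,t]$ by the trace and Poincar\'e inequalities.

Insert \eqref{Eh} in Lemma \ref{poho} at $t=t_1+L$. Since $2s\ge-\kappa$, we have $\lambda e^{\kappa t}\le e^{2s(t_2-t)}M(t_2)$. Thus
\[
e^{-dL}\Gamma\le G(t_1+L)\le Ce^{-2\bar sL}\Gamma+Ce^{2s(t_2-t_1-L)}M(t_2),
\]
with $C$ independent of $L$. As $2\bar s>d$, we can fix $L$ so that $Ce^{-2\bar sL}\le\frac12e^{-dL}$. Then $\Gamma\le Ce^{2s(t_2-t_1)}M(t_2)$. Together with \eqref{Eh} at $t=t_1+1$ and \eqref{trivial}, this proves \eqref{stretch}.

{\it Step 2.} Counting the stable annuli.

Fix $t<0$ and put $y_0=0$. Given $y_i>t$, let $y_i'$ be the least $y\in[t,y_i]$ such that $u$ is stable in $U(y,y_i)$, and put $y_{i+1}=\max\{t,y_i'-1\}$. By \eqref{stretch} and \eqref{trivial},
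\[
M(y_{i+1})\le Ce^{2s(y_i-y_{i+1})}M(y_i).
\]
If $y_{i+1}>t$, then $u$ is not stable in $U(y_{i+1},y_i)$. These sets are disjoint, so this happens for at most $k$ values of $i$. Hence $t$ is reached in at most $k+1$ steps.
\end{proof}

\subsection{Proof of Theorem \ref{energy}}
In Steps 2 and 3 we first choose the exponents $s$. They determine $\mu$, and then $R_0$ and $c_0$.

{\it Step 1.} Passing from one chart to another.

In the charts (O) and (B), $M(0)\le C(1+\|v\|)^2$ by the Poincar\'e and trace inequalities. The same holds in the charts (I) when $\ell(x_0)$ is bounded below.

Suppose that $\ell(x_0)$ is small. If $\ell(x_0)=|x_0|$, call (O) the outer chart. Otherwise let the outer chart be (B) at a boundary point nearest to $x_0$. Put $e^t=2\ell(x_0)/R_0$. In the outer chart, $B_{r_0}(x_0)$ corresponds to a subset of $U(t-2,t)$. Since $r_0=c_0\ell(x_0)$, the trace inequality and the values of $\lambda$ show that
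\begin{equation}\label{transfer}
M_{x_0}(0)\le CM_{\rm outer}(t),
\end{equation}
where $M_{x_0}$ refers to the chart (I) at $x_0$. So every small sphere about $x_0$ is reached by at most two applications of Proposition \ref{chain}.

{\it Step 2.} The case \eqref{L}.

Here $d<4\kappa$ in all charts. Take $s=0$ in (O) and (I), and $s=-\alpha$ in (B). In the chart (I), $h(t)\to|S^{N-1}|^{1/2}|v(x_0)|$ as $t\to-\infty$. Hence
\begin{equation}\label{dalpha}
|v(x_0)|\le C^{k+1}(1+\|v\|)\dist(x_0,\partial\Omega)^\alpha\qquad\forall x_0\in\Omega\setminus\{0\}.
\end{equation}

{\it Step 3.} The case $|f(t)|\le C(1+|t|)^q$.

By \eqref{pc} and the bound on $q$, there is $\beta\in(0,1)$ such that
\[
s_1:=\frac{\beta(2+\tau)}{q-1}>s_-(N'-2,2+\tau),\qquad s_2:=\frac{2\beta}{q-1}>s_-(N-2,2).
\]
Take $s=s_1$ in (O), and $s=s_2$ in (I) and (B). Then for $0<r\le c_0\ell(x_0)$,
\begin{equation}\label{morrey}
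\min_{\partial B_r(x_0)}|v|\le C^{k+1}(1+\|v\|)\,|x_0|^{-s_1}\big(|x_0|/r\big)^{s_2}.
\end{equation}
Let $T=\|v\|_{L^\infty}$; we may assume $T\ge1$. Since $\dv(|x|^\theta\nabla|x|^{2+\tau})=(2+\tau)(N'+\tau)|x|^l$, the functions $\pm v+CT^q|x|^{2+\tau}$ are weak subsolutions of $\dv(|x|^\theta\nabla\,\cdot)$. Apply the maximum principle in $B_{r_1}$, where $r_1^{2+\tau}=c_1T^{1-q}$ and $c_1$ is small. It gives
\[
\sup_{B_{r_1}}|v|\le\max_{\partial B_{r_1}}|v|+T/2.
\]
So there is $x_0\in\Omega$ with $|x_0|\ge r_1$ and $|v(x_0)|\ge T/2$.

Put $r_2=(|x_0|^\tau T^{q-1})^{-1/2}$. Then $r_2\le C|x_0|$, and for small $c>0$,
\[
\big|\Delta v+\theta|x|^{-2}x\cdot\nabla v\big|\le CT/r_2^2\quad\mbox{in }\Omega\cap B_{2cr_2}(x_0).
\]
The interior and boundary gradient estimates give $|\nabla v|\le CT/r_2$ in $\Omega\cap B_{cr_2}(x_0)$. Consequently, for $r=c'r_2$ with $c'$ small, we have $r\le c_0\ell(x_0)$ and $|v|\ge T/4$ on $\partial B_r(x_0)$. Since $(|x_0|/r_2)^{s_2}=|x_0|^{s_1}T^\beta$, \eqref{morrey} yields
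\[
T\le C^{k+1}(1+\|v\|)T^\beta .
\]
This proves the theorem with $\gamma=1/(1-\beta)$. \qed

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{energy}, it suffices to show that $\|v\|\le C^{k+1}$.

{\it Case} (a). In any chart, $u$ is stable in one of the disjoint sets $U(-5j-5,-5j)$, $0\le j\le k$. Write this set as $U(t-2,t+3)$, and dilate it to $U(-2,3)$. The nonlinearity becomes $\lambda'f$ with $\lambda'=\lambda e^{\kappa t}\le C$.

Let $\phi\in[0,1]$ be a radial cut-off function for this annulus, equal to $1$ on $U(-1,2)$, and let $\zeta=\phi^{(\nu+1)/(\nu-1)}$. By stability and \eqref{gs} with $\psi=u$,
\[
\lambda'\int b\big(u^2f'(u)-uf(u)\big)\zeta^2\le\int u^2A\nabla\zeta\cdot\nabla\zeta .
\]
By $(f_1)$ and $(f_3)$, $u^2f'(u)-uf(u)\ge c(|uf(u)|+|u|^{\nu+1})-C$. Also
\[
u^2(\zeta^2+|\nabla\zeta|^2)\le C(|u|^{\nu+1}\zeta^2)^{2/(\nu+1)}.
\]
Young's inequality therefore gives
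\[
\lambda'\int|uf(u)|\zeta^2+\int u^2(\zeta^2+|\nabla\zeta|^2)\le C\lambda'^{-2/(\nu-1)}.
\]
Multiplying the equation by $u\zeta^2$ gives the same bound for $\int|\nabla(u\zeta)|^2$. By the trace inequality and Lemma \ref{poho}, $G(t)\le C\lambda'^{-2/(\nu-1)}$. As $t\ge-5k-3$, we conclude that in every chart
\begin{equation}\label{local}
\int_{U(-\infty,-5k-3)}|x|^{d+2-N}|\nabla u|^2\le C^{k+1}\lambda^{-2/(\nu-1)} .
\end{equation}

For a small $c>0$, the regions in \eqref{local} from the chart (O) and from at most $C^{k+1}$ charts (B) cover $\{0<\ell<ce^{-5k}\}$. The rest of $\Omega\setminus\{0\}$ is covered by such regions from at most $C^{k+1}$ charts (I) with $\ell(x_0)\ge ce^{-5k}$. In all these charts, $\lambda$ and the scaling factors lie between $C^{-k-1}$ and $C^{k+1}$. Summing \eqref{local} gives $\|v\|\le C^{k+1}$.

{\it Case} (b). Let $\lambda_1$ and $\varphi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\dv(|x|^\theta\nabla\varphi)=\lambda|x|^l\varphi$ in $\Omega$. They exist because, by Hardy's inequality and $\tau>-2$, the energy space embeds compactly in $L^2(|x|^ldx)$. The maximum principle and Hopf's lemma give $\varphi_1\ge c\dist(\cdot,\partial\Omega)$. Multiply \eqref{P} by $\varphi_1$ and use $f(t)\ge2\lambda_1t-C$ for $t\ge0$. We obtain
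\begin{equation}\label{b1}
\int_\Omega|x|^l|f(v)|\dist(x,\partial\Omega)\le C .
\end{equation}

Next, $\|v\|^2=\int|x|^lvf(v)$, so $\int|x|^l|F(v)|\le C(1+\|v\|^2)$ by \eqref{H}. Multiply \eqref{P} by $X\cdot\nabla v$, where $X\in C^1(\overline\Omega;\R^N)$ is the unit normal on $\partial\Omega$ and vanishes near $0$. This gives $\int_{\partial\Omega}|\nabla v|^2\le C(1+\|v\|^2)$. Since $f(v)\ge-C$, integrating \eqref{P} yields
\begin{equation}\label{b2}
\int_\Omega|x|^l|f(v)|\le C+C\int_{\partial\Omega}|\nabla v|\le C(1+\|v\|).
\end{equation}
Now combine \eqref{dalpha}, \eqref{b1}, \eqref{b2} and H\"older's inequality, recalling that $0<\alpha<1$:
\[
\|v\|^2\le C^{k+1}(1+\|v\|)\int_\Omega|x|^l|f(v)|\dist(x,\partial\Omega)^\alpha\le C^{k+1}(1+\|v\|)^{2-\alpha}.
\]
Hence $\|v\|\le C^{k+1}$, with a larger $C$. \qed

\section{Isolated singularities and optimality}

\subsection{Proof of Theorem \ref{sing}}
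The solution is stable in some punctured ball about $0$. Otherwise there would be infinitely many functions with disjoint supports on which $Q_v<0$.

By \eqref{pc}, $s_0<s_+$, so we can choose $\bar s$ with $\max\{s_0,d/2\}<\bar s<s_+$. Let $t_1\to-\infty$ in \eqref{neck} with $s=-\alpha$. The first term tends to $0$, and so $E[t,t+1]\le Ce^{2\alpha t}$ as $t\to-\infty$. Hence the spherical means of $v$ converge to a number $v_0$, and by Poincar\'e's inequality
\[
r^{-N}\int_{B_{2r}\setminus B_{r/2}}\big(|v-v_0|^2+r^2|\nabla v|^2\big)\le Cr^{2\alpha}\quad\mbox{for small }r.
\]
Now apply Proposition \ref{neck1} in the chart (I) at a point $x_0$ near $0$, with $t_2=0$. Here $d<4\kappa$ because $N\le9$. As $v$ is smooth at $x_0$, we can again let $t_1\to-\infty$. In this chart we get $E[t,t+1]\le Ce^{2\alpha't}|x_0|^{2\alpha}$ for some $\alpha'>0$. Summing square roots, we see that $v(x_0)$ differs from its mean over $\partial B_{r_0}(x_0)$ by at most $C|x_0|^\alpha$. Therefore $|v(x_0)-v_0|\le C|x_0|^\alpha$.

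Thus $v$ is continuous at $0$ and belongs to $H^{1,\theta}$ near $0$. Since $N'>2$, a cut-off argument shows that it solves the equation across $0$.

For optimality, take $f(t)=|t|^{p-1}t$ with $p=\tilde p_c(N',\tau)$. A positive multiple of $|x|^{-s_+}$ is then a stable solution in $\R^N\setminus\{0\}$ (see \cite{DG}), and it satisfies the growth condition with $s_0=s_+$. \qed

\subsection{The examples in Remark \ref{sharp}}
Let $\theta=l=0$, $\Omega=B_1$ and $p\ge\frac{N+2}{N-2}$. Let $\mathcal U$ be the positive radial solution of $-\Delta\mathcal U=\mathcal U^p$ in $\R^N$ with $\mathcal U(0)=1$.

For $p>\frac{N+2}{N-2}$ we use the following facts from \cite{JL,Fa}. The numbers $\lambda_R=R^2\mathcal U(R)^{p-1}$ tend to some $\lambda_\infty>0$ as $R\to\infty$. If $p<p_c(N,0)$, then $\lambda_R=\lambda_\infty$ along a sequence $R\to\infty$. If $p\ge p_c(N,0)$, then $\mathcal U$ is stable. The function
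\[
v_R(x)=\mathcal U(R|x|)/\mathcal U(R)-1
\]
is a positive solution of \eqref{P} with $f(t)=\lambda_R(1+t)^p$, and $\|v_R\|_{L^\infty}\ge cR^{2/(p-1)}$ for large $R$.

{\it The rate.} Let $\frac{N+2}{N-2}<p<p_c(N,0)$ and $\lambda_R=\lambda_\infty$. Then $f$ is fixed and satisfies $(f_1)$--$(f_3)$ for $t\ge0$. We have $f'(v_R)\le C\min\{R^2,|x|^{-2}\}$. By the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS}, the Morse index $k_R$ satisfies
\[
k_R\le C\int_{B_1}f'(v_R)^{N/2}\le C\log R.
\]
Hence $\|v_R\|_{L^\infty}\ge e^{ck_R}$ for large $R$, while $k_R\to\infty$ by Theorem \ref{main}.

{\it Condition $(f_2)$.} If $p\ge p_c(N,0)$, the functions $v_R$ are stable and their maxima tend to infinity, although $\lambda_R\to\lambda_\infty$. For $N\ge10$ the same is true of the minimal solutions for $f(t)=\lambda e^t$ as $\lambda\uparrow2(N-2)$; see \cite{JL}.

{\it Condition $(f_1)$.} If $p=\frac{N+2}{N-2}$, then $\mathcal U$ has Morse index one. The functions $R^{\frac{N-2}2}(\mathcal U(R|x|)-\mathcal U(R))$ solve \eqref{P} with $f(t)=(t+\ep_R)^p$, where $\ep_R=R^{\frac{N-2}2}\mathcal U(R)\to0$. They have Morse index at most one and bounded energy, but their maxima tend to infinity.

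\begin{thebibliography}{CFRS}

\bibitem[BL]{BL} A. Bahri and P.-L. Lions, {\it Solutions of superlinear elliptic equations and their Morse indices}, Comm. Pure Appl. Math. 45 (1992), 1205--1215.

\bibitem[BM]{BM} L. Boccardo and F. Murat, {\it Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem[CC]{CC} X. Cabr\'e and A. Capella, {\it Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. 238 (2006), 709--733.

\bibitem[CFRS]{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, {\it Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

\bibitem[Da]{Da} E. N. Dancer, {\it Finite Morse index solutions of supercritical problems}, J. Reine Angew. Math. 620 (2008), 213--233.

\bibitem[DDG]{DDG} E. N. Dancer, Y. Du and Z. M. Guo, {\it Finite Morse index solutions of an elliptic equation with supercritical exponent}, J. Differential Equations 250 (2011), 3281--3310.

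\bibitem[DaF]{DaF} E. N. Dancer and A. Farina, {\it On the classification of solutions of $-\Delta u=e^u$ on $\R^N$: stability outside a compact set and applications}, Proc. Amer. Math. Soc. 137 (2009), 1333--1338.

\bibitem[DG]{DG} Y. Du and Z. M. Guo, {\it Finite Morse index solutions and asymptotics of weighted nonlinear elliptic equations}, arXiv:1303.4145.

\bibitem[DF]{DF} L. Dupaigne and A. Farina, {\it Classification and Liouville-type theorems for semilinear elliptic equations in unbounded domains}, Anal. PDE 15 (2022), 551--566.

\bibitem[Er]{Er} I. U. Erneta, {\it Stable solutions to semilinear elliptic equations for operators with variable coefficients}, arXiv:2206.01572; {\it Boundary H\"older continuity of stable solutions to semilinear elliptic problems in $C^{1,1}$ domains}, arXiv:2305.07062.

\bibitem[Fa]{Fa} A. Farina, {\it On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007), 537--561.

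\bibitem[FZ]{FZ} A. Figalli and Y. R.-Y. Zhang, {\it Uniform boundedness for finite Morse index solutions to supercritical semilinear elliptic equations}, Comm. Pure Appl. Math. 77 (2024), 3--36.

\bibitem[FJM]{FJM} G. Friesecke, R. D. James and S. M\"uller, {\it A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem[HZZ]{HZZ} L.-H. Huang, Y. Zhou and W. Zou, {\it Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities}, arXiv:2610.21641.

\bibitem[JL]{JL} D. D. Joseph and T. S. Lundgren, {\it Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem[MV]{MV} J. S. Mart\'inez-Baena and S. Villegas, {\it A priori estimates of stable solutions of the general Hardy--H\'enon equation in the ball}, arXiv:2506.21515.

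\bibitem[Mo]{Mo} L. Modica, {\it A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem[PZZ]{PZZ} F. Peng, Y. R.-Y. Zhang and Y. Zhou, {\it Interior H\"older regularity for stable solutions to semilinear elliptic equations up to dimension 5}, arXiv:2204.06345.

\bibitem[RS]{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV}, Academic Press, 1978.

\bibitem[SZ]{SZ} P. Sternberg and K. Zumbrun, {\it A Poincar\'e inequality with applications to volume-constrained area-minimizing surfaces}, J. Reine Angew. Math. 503 (1998), 63--85.

\bibitem[Vi]{Vi} S. Villegas, {\it Dichotomy of stable radial solutions of $-\Delta u=f(u)$ outside a ball}, arXiv:1404.1722.

\bibitem[Ya]{Ya} X.-F. Yang, {\it Nodal sets and Morse indices of solutions of super-linear elliptic PDEs}, J. Funct. Anal. 160 (1998), 223--253.

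\end{thebibliography}

\end{document}
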